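\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=\normalfont(\roman*),ref=(\roman*)}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assN}{Assumption N}
\newtheorem*{assD}{Assumption D}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lb}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\IW}{\mathbb{W}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SP}{\,|\,}
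\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HH}[1]{\mbox{$(\mathrm{H}_{#1})$}}
\newcommand{\CC}[1]{\mbox{$(\mathrm{C}_{#1})$}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\dom}{D}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[Fractional powers of elliptic systems]{$\Lb^p$-estimates for fractional powers of elliptic systems with mixed boundary conditions: the exact range and its stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35J47, 47A60. Secondary: 42B35, 46B70.}
\keywords{complex elliptic systems, mixed boundary conditions, Kato square root problem, fractional powers, Bourgain--Morrey spaces, perturbation of coefficients}

\begin{document}
\begin{abstract}
Let $L$ be a complex elliptic system in divergence form with mixed boundary conditions on a rough open set. Bechtel has determined the exponents $p$ for which $L^{1/2}$ is an isomorphism $\W^{1,p}_D\to\Lb^p$. In the same setting we determine all pairs $(s,p)\in(0,1]\times(1,\infty)$ for which $L^{s/2}$ is an isomorphism $\mathrm{H}^{s,p}_D\to\Lb^p$. The criterion is extrapolation of the Lax--Milgram isomorphism to a scale of Bourgain--Morrey spaces. This scale also detects the lower endpoint of the interval for the square root. We deduce that the isomorphism property is stable under small bounded perturbations of the coefficients. An example shows that both endpoints of the interval can nevertheless jump.
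\end{abstract}
\maketitle

\section{Introduction and main results}

Consider the complex $(m\times m)$-system
\[
Lu=-\Div(A\nabla u+b_1u)+b_2\nabla u+b_0u
\]
with bounded measurable coefficients on an open set $O\subseteq\R^d$, $d\geq2$. Dirichlet conditions are prescribed on a closed set $D\subseteq\partial O$, and natural ones on $N\coloneqq\partial O\setminus D$. To be precise, let $\IW^{1,p}_D$ be the closure in $\W^{1,p}(O)^m$ of the restrictions of those functions in $\mathrm{C}_0^\infty(\R^d)^m$ whose support avoids $D$, and put
\[
V\coloneqq\IW^{1,2}_D,\quad Tu\coloneqq(u,\nabla u),\quad B\coloneqq\begin{bmatrix}b_0&b_2\\ b_1&A\end{bmatrix},\quad a(u,v)\coloneqq(BTu\SP Tv).
\]
We always take $B$ \emph{elliptic}, meaning that $\operatorname{Re}a(u,u)\geq\lambda\|Tu\|_2^2$ on $V$ for some $\lambda>0$. Then $\cL\coloneqq T^*BT\colon V\to V^*$ is the Lax--Milgram isomorphism, and $L=L_B$ is its part in $\Lb^2$.

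Kato's square root property $\dom(L^{1/2})=V$ was established on $\R^d$ in~\cite{AHLMT}. By~\cite{BEH}, it holds when $O$ is locally uniform near $N$ and $D$ is Ahlfors--David regular (Assumptions~N and~D below). The $\Lb^p$-theory was developed by Auscher~\cite{Memoirs} on $\R^d$, and for mixed boundary conditions by Auscher, Badr, Haller-Dintelmann and Rehberg~\cite{ABHR} and by Egert~\cite{E}. Under Assumptions~N and~D, Bechtel~\cite[Thm.~1.2]{B} proved that $L^{1/2}$ extrapolates to an isomorphism $\IW^{1,p}_D\to\Lb^p$ exactly when
\begin{equation}\label{eq:interval}
p_-(L)<p<\tilde q_+(L).
\end{equation}
Here, $p_-(L)$ and $p_+(L)$ are the endpoints of the interval of all $p\in(1,\infty)$ for which $\{\e^{-tL}\}_{t>0}$ is uniformly $\Lb^p$-bounded. The number $\tilde q_+(L)$ is the supremum of all $q$ for which $\cL$ is a \emph{$q$-isomorphism}, that is, for which $\cL^{-1}$ extends from $(\IW^{1,q'}_D)^*\cap V^*$ to a bounded operator $(\IW^{1,q'}_D)^*\to\IW^{1,q}_D$.

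Two questions remain. The first is what survives for $p\geq\tilde q_+(L)$. Define
\[
\IH^{s,p}_D\coloneqq[\Lb^p,\IW^{1,p}_D]_s\qquad(0\leq s\leq1)
\]
by complex interpolation; see~\cite{BE} for descriptions as Bessel potential spaces. Call $L^{s/2}$ a \emph{$p$-isomorphism} if $L^{s/2}$ and $L^{-s/2}$ extend from $\IW^{1,p}_D\cap V$ and $\Lb^p\cap\Lb^2$ to bounded operators $\IH^{s,p}_D\to\Lb^p$ and $\Lb^p\to\IH^{s,p}_D$. Interpolating~\eqref{eq:interval} with the functional calculus leads, for $p>2$, to the polygonal region
\begin{equation}\label{eq:polygon}
\frac1p>\frac{s}{\tilde q_+(L)}+\frac{1-s}{p_+(L)},
\end{equation}
which is familiar from the theory on $\R^d$~\cite{Memoirs,HMM,AE}. In general this is not the full range.

The second question is whether~\eqref{eq:interval} persists when $B$ is perturbed in $\Lb^\infty$. At the upper endpoint a Neumann series gives this. At the lower endpoint it is not clear, because the semigroup is bounded on $\Lb^p$ for exponents at which $\cL$ is no longer a $p$-isomorphism. Egert's theorem on holomorphic dependence~\cite[Thm.~1.5]{E} accordingly \emph{assumes} uniform semigroup bounds on an open set of coefficients. The closest stability result that we know of is Auscher's~\cite{A96}, which concerns H\"older continuous heat kernels with Gaussian bounds, and hence operators with $p_-(L)=1$.

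We answer both questions by letting the operator
\[
\Pi_L\coloneqq T\cL^{-1}T^*
\]
act on a larger family of lattices. For a cube $Q$ put $\av{F}_Q\coloneqq(|Q|^{-1}\int_{Q\cap O}|F|^2)^{1/2}$. For $\sigma>0$ and $2<p<\infty$ let
\[
\|F\|_{\X^{\sigma,p}}\coloneqq\Bigl(\sum_{Q}|Q|\,\ell(Q)^{\sigma p}\av{F}_Q^p\Bigr)^{1/p},
\]
where $Q$ runs through the dyadic cubes of sidelength $\ell(Q)\leq1$. This is an inhomogeneous Bourgain--Morrey norm~\cite{HNSH}. We say that $\Pi_L$ is \emph{bounded on $\X^{\sigma,p}$} if $\|\Pi_LF\|_{\X^{\sigma,p}}\lesssim\|F\|_{\X^{\sigma,p}}$ for all $F\in\Lb^2$, and we define
\[
\sigma_L(p)\coloneqq\inf\{\sigma>0\colon \Pi_L\text{ is bounded on }\X^{\sigma,p}\}.
\]

\begin{theorem}\label{thm:main}
Let Assumptions~N and~D hold, and let $0<s\leq1$ and $1<p<\infty$.
\begin{enumerate}
\item\label{it:small} If $p\leq2$, then $L^{s/2}$ is a $p$-isomorphism if and only if $p>p_-(L)$.
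\item\label{it:large} If $p>2$ and $s<1$, then $L^{s/2}$ is a $p$-isomorphism if and only if $\Pi_L$ is bounded on $\X^{1-s,p}$. This happens exactly when
\[
s<1-\sigma_L(p).
\]
\item\label{it:semigroup} If $p>2$, then $p<p_+(L)$ if and only if $\Pi_L$ is bounded on $\X^{1,p}$, if and only if $\sigma_L(p)<1$. Consequently, if $p<2$, then $L^{1/2}$ is a $p$-isomorphism if and only if $\Pi_{L^*}$ is bounded on $\X^{1,p'}$.
\item\label{it:convex} The number $\sigma_L(p)$ is a convex function of $1/p$, it vanishes for $2<p\leq\tilde q_+(L)$, and $0\leq\sigma_L(q)-\sigma_L(p)\leq d/p-d/q$ for $2<p\leq q<\infty$.
\end{enumerate}
\end{theorem}

Together with~\eqref{eq:interval}, which is the case $s=1$ and which we use, this decides every pair $(s,p)$, including those on the critical curve. Part~\ref{it:semigroup} shows that the lower endpoint in~\eqref{eq:interval} is, like the upper one, an extrapolation threshold for a Lax--Milgram isomorphism.

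\begin{remark}
By~\ref{it:semigroup} and~\ref{it:convex}, the region~\eqref{eq:polygon} is exact if $p_+(L)=\tilde q_+(L)^*<\infty$. It is never exact if $d<\tilde q_+(L)<\infty$, since then all $p>2$ are admissible for $s\leq1-d/\tilde q_+(L)$.
\end{remark}

Let $\mathcal{E}$ be the set of elliptic matrices $B$. It is open in $\Lb^\infty$.

\begin{theorem}\label{thm:stable}
Let Assumptions~N and~D hold.
\begin{enumerate}
\item\label{it:uniform} If $p_-(L_B)<p<p_+(L_B)$, then $\sup_{t>0}\|\e^{-tL_{B'}}\|_{\Lb^p\to\Lb^p}$ is bounded for $B'$ in a neighborhood of $B$.
\item\label{it:open} The triples $(B,s,p)$ for which $L_B^{s/2}$ is a $p$-isomorphism form a relatively open subset of $\mathcal{E}\times(0,1]\times(1,\infty)$. On this set, for fixed $s$ and $p$, the isomorphism $L_B^{s/2}\colon\IH^{s,p}_D\to\Lb^p$ depends holomorphically on $B$.
\item\label{it:lower} The function $\sigma_L$ and the numbers $p_\pm(L)$ do not depend on $b_0,b_1,b_2$.
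\end{enumerate}
\end{theorem}

Thus $p_-$ is upper semicontinuous and $\tilde q_+$ is lower semicontinuous on $\mathcal{E}$. One might hope for continuity, but this fails at both endpoints. For comparison, recall that in dimension three the interval~\eqref{eq:interval} always contains $(6/5,2]$.

\begin{theorem}\label{thm:jump}
Let $O=\R^3$, $m=1$ and $\varepsilon>0$. There are Hermitian $B,B_1,B_2,\ldots\in\mathcal{E}$ with $\|B_j-B\|_\infty\to0$ such that
\[
p_-(L_{B_j})=1,\quad\tilde q_+(L_{B_j})\geq3,\qquad\text{whereas}\qquad p_-(L_B)>\tfrac65-\varepsilon,\quad\tilde q_+(L_B)<2+\varepsilon.
\]
\end{theorem}

Several classical ideas enter the proofs. We pass from global bounds to estimates for local solutions by duality, in the spirit of Shen~\cite{Shen}. Summability over scales is turned into geometric decay as in the Datko--Pazy theorem~\cite[Sec.~4.4]{Pazy}. The outcome is an inequality of Campanato type, and such inequalities are stable under perturbation, as was exploited in~\cite{A96}.

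Section~\ref{sec:known} contains the assumptions and the results that we quote, and Section~\ref{sec:local} collects local estimates. The core of the article is Section~\ref{sec:LM}, where boundedness on $\X^{\sigma,p}$ is characterized. Theorem~\ref{thm:main} is completed in Sections~\ref{sec:sufficient} and~\ref{sec:necessary}. Theorems~\ref{thm:stable} and~\ref{thm:jump} are proved in Sections~\ref{sec:perturbation} and~\ref{sec:jump}.

\subsection*{Notation}
Functions on $O$ are extended by zero, and we omit $O$ and the number of components from the notation for Lebesgue spaces. A \emph{scale} is a number in $\{1,\frac12,\frac14,\dots\}$, and sums over $r,\rho,R,t$ run through scales. Dyadic cubes have sidelength at most $1$, and $kQ$ is the closed concentric dilate of $Q$. We write $\dist(\cdot,\cdot)$ for distance, $M$ for the Hardy--Littlewood maximal operator, and $M_qf\coloneqq(M|f|^q)^{1/q}$. The Sobolev exponents are given by $1/q^*=1/q-1/d$ and $1/q_*=1/q+1/d$, with $q^*=\infty$ if $q\geq d$.

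\section{Geometry and known results}\label{sec:known}

\subsection{Geometry}
The following two assumptions, which are those of~\cite{B}, are in force throughout.

\begin{assN}
There are $\varepsilon\in(0,1]$ and $\delta\in(0,\infty]$ with the following properties, where $N_\delta$ is the open $\delta$-neighborhood of $N$. Any two points $x,y\in O\cap N_\delta$ with $|x-y|<\delta$ are connected in $O$ by a curve of length at most $|x-y|/\varepsilon$ whose points $z$ satisfy $\dist(z,\partial O\cap N_\delta)\geq\varepsilon|z-x||z-y|/|x-y|$. The components of $O$ whose boundary meets $N$ have diameter at least a fixed multiple of $\delta$.
\end{assN}

\begin{assD}
One has $\mathcal{H}^{d-1}(D\cap\mathrm{B}(x,r))\approx r^{d-1}$ for all $x\in D$ and $0<r\leq\max\{1,\diam D\}$.
\end{assD}

We use three consequences of Assumption~N. First, $\IW^{1,q}_D\subseteq\Lb^{q^*}$ for $1<q<d$, see~\cite[Sec.~2.2]{B}. Second, by~\cite[Prop.~2.7]{BHSTW},
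\begin{equation}\label{eq:thick}
|O\cap\mathrm{B}(x,r)|\gtrsim r^d\qquad(x\in N,\ 0<r\leq1).
\end{equation}
Third, the extension operator of~\cite{BHT} maps $V$ into $\W^{1,2}_D(\R^d)^m$, and by~\cite[Thm.~2.10]{BHSTW} there are $C,r_0>0$ such that
\begin{equation}\label{eq:extension}
\|\nabla\mathrm{E}u\|_{\Lb^2(\mathrm{B}(x,r))}\lesssim\|\nabla u\|_{\Lb^2(O\cap\mathrm{B}(x,Cr))}\qquad(u\in V,\ x\in\overline O,\ 0<r\leq r_0).
\end{equation}

\subsection{Review of the $\Lb^p$-theory}
The next statement gathers results from~\cite[Thm.~1.2, Secs.~3, 5 and 7]{B}. We call $\lambda$ and $\|B\|_\infty$ the \emph{coefficient bounds}. Note that $p_+(L^*)=p_-(L)'$.

\begin{proposition}\label{prop:known}
\begin{enumerate}
\item\label{it:gaffney} One has $\|\one_E\e^{-t^2L}\one_{E'}\|_{\Lb^2\to\Lb^2}\lesssim\e^{-c\dist(E,E')^2/t^2}$ for $t>0$ and measurable $E,E'$. For $t\leq1$ and fixed $k\geq0$, the same holds for $(t^2L)^k\e^{-t^2L}$ and $tT(t^2L)^k\e^{-t^2L}$. The constants depend on $L$ only through the coefficient bounds.
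\item\label{it:hyper} One has $p_-(L)\leq2_*$. If $p_-(L)<q_0\leq2\leq q_1<p_+(L)$, then $\|\e^{-tL}\|_{\Lb^{q_0}\to\Lb^{q_1}}\lesssim t^{-\frac d2(\frac1{q_0}-\frac1{q_1})}$.
\item\label{it:calculus} If $p_-(L)<p<p_+(L)$, then $L$ has a bounded $\mathrm{H}^\infty$-calculus on $\Lb^p$ of some angle less than $\pi/2$.
\item\label{it:root} The operator $L^{1/2}$ is a $p$-isomorphism if and only if~\eqref{eq:interval} holds. Moreover, $\tilde q_+(L)>2$, $p_+(L)\geq\tilde q_+(L)^*$, and $\cL$ is a $q$-isomorphism for $2\leq q<\tilde q_+(L)$.
\end{enumerate}
The constants in~\ref{it:calculus}, and those for $L^{\pm1/2}$ in~\ref{it:root} when $p\leq2$, depend on $L$ only through the coefficient bounds and the semigroup bound at an exponent beyond $p$, as seen from $2$.
\end{proposition}

This already gives one of the two estimates that we are after.

\begin{lemma}\label{lem:upper}
Let $0<s\leq1$ and $p_-(L)<p<p_+(L)$. Then $L^{s/2}$ extends to a bounded operator $\IH^{s,p}_D\to\Lb^p$, with the dependence of constants just described. If also $p<\tilde q_+(L)$, then $L^{s/2}$ is a $p$-isomorphism.
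\end{lemma}

\begin{proof}
Since $\|\e^{-tL}\|_{\Lb^2\to\Lb^2}\leq\e^{-\lambda t}$, the semigroup decays exponentially on $\Lb^p$ by interpolation. Its negative generator $L_p$ is thus invertible, and the negative powers of $L_p$ and $L$ agree on $\Lb^p\cap\Lb^2$. We have $\|L^{1/2}u\|_p\lesssim\|Tu\|_p$ on $\IW^{1,p}_D\cap V$. For $p\leq2$ this is Proposition~\ref{prop:known}~\ref{it:root}. For $p>2$ it follows from the same result for $L^*$ and $p'$, because $(L^{1/2}u\SP h)=a(u,(L^*)^{-1/2}h)$. Hence $\IW^{1,p}_D\subseteq\dom(L_p^{1/2})$ continuously, with equality if $p<\tilde q_+(L)$. Finally, the bounded calculus gives $\dom(L_p^{s/2})=[\Lb^p,\dom(L_p^{1/2})]_s$, see~\cite[Thm.~6.6.9]{Haase}.
\end{proof}

\section{Local estimates and averaged norms}\label{sec:local}

\subsection{Energy estimates}
For a cube $P$, let $V(P)$ consist of those $v\in V$ that vanish outside $P$. For $u\in V$ and $F,g\in\Lb^2$, we say that $\cL u=T^*F+g$ \emph{in $P$} if $a(u,v)=(F\SP Tv)+(g\SP v)$ for all $v\in V(P)$. If $\cL u=0$ in $P$, we call $u$ \emph{$L$-harmonic in $P$}. The following estimates are standard.

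\begin{lemma}\label{lem:energy}
Let $P$ be a cube with $\ell(P)\leq3$.
\begin{enumerate}
\item\label{it:FK} If $v\in V(P)$, then $\av{v}_P\lesssim\ell(P)\av{Tv}_P$.
\item\label{it:cacc} If $\cL u=T^*F+g$ in $2P$, then $\av{Tu}_P\lesssim\ell(P)^{-1}\av{u}_{2P}+\av{F}_{2P}+\ell(P)\av{g}_{2P}$.
\item\label{it:L1} If $u$ is $L$-harmonic in $3P$, then $\av{u}_P+\ell(P)\av{Tu}_P\lesssim|P|^{-1}\|u\|_{\Lb^1(3P)}$.
\item\label{it:decay} For measurable $E,E'$ one has $\|\one_E\Pi_L\one_{E'}\|_{\Lb^2\to\Lb^2}\lesssim\e^{-c\dist(E,E')}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $q\in(2_*,2)$. As $V(P)\subseteq\IW^{1,q}_D\subseteq\Lb^{q^*}$, H\"older's inequality gives~\ref{it:FK}, even with an $\Lb^{q^*}$-average on the left. Next, let $\eta$ be real, bounded and Lipschitz, and put $G\coloneqq(0,\nabla\eta\otimes u)$. Then $a(u,\eta^2u)=(B(T(\eta u)-G)\SP T(\eta u)+G)$. Whenever $\eta^2u$ is an admissible test function, ellipticity therefore yields
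\[
\|T(\eta u)\|_2^2\lesssim\|G\|_2^2+\|\eta F\|_2^2+\|\eta g\|_2\|\eta u\|_2.
\]
A cutoff function $\eta$ gives~\ref{it:cacc}. The choice $\eta=\exp(c\min\{\dist(\cdot,E'),\dist(E,E')\})$ with small $c$ gives~\ref{it:decay}. For $L$-harmonic $u$, the Sobolev inequality applied to $\eta u$ gives a weak reverse H\"older inequality with exponents $q^*$ and $2$ on subcubes of $3P$. The exponent $2$ can be lowered to $1$ by~\cite[Thm.~2]{IN}, and~\ref{it:L1} follows from this and~\ref{it:cacc}.
\end{proof}

\subsection{Averaged norms}
For $2<p<\infty$ and a scale $r$ put
\[
\|F\|_{p,r}\coloneqq\Bigl(\sum_{\ell(Q)=r}|Q|\av{F}_Q^p\Bigr)^{1/p},\qquad\gamma_p\coloneqq\frac d2-\frac dp.
\]
These are dyadic versions of the slice norms of~\cite{AM}, and $\|F\|_{\X^{\sigma,p}}^p=\sum_rr^{\sigma p}\|F\|_{p,r}^p$. By Jensen's inequality, the inclusion $\ell^2\subseteq\ell^p$ and Lebesgue differentiation,
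\begin{equation}\label{eq:scales}
\|F\|_{p,t}\leq\|F\|_{p,r}\leq(t/r)^{\gamma_p}\|F\|_{p,t}\quad(r\leq t),\qquad\sup_r\|F\|_{p,r}=\|F\|_p.
\end{equation}
Replacing $\av{F}_Q$ by $\av{F}_{kQ}$, with $k\geq1$ fixed, gives an equivalent norm. By Schur's test, the operators in Proposition~\ref{prop:known}~\ref{it:gaffney} are uniformly bounded for $\|\cdot\|_{p,t}$ when $t$ is a scale, and $\Pi_L$ is bounded for $\|\cdot\|_{p,1}$.

For a dyadic cube $Q$ we also need the localized quantity
\[
Y_Q(F)=Y_Q^{\sigma,p}(F)\coloneqq\biggl(\sum_{P\subseteq Q}\Bigl[\Bigl(\frac{\ell(P)}{\ell(Q)}\Bigr)^{\sigma+d/p}\av{F}_P\Bigr]^p\biggr)^{1/p}\leq\ell(Q)^{-\sigma-d/p}\|F\|_{\X^{\sigma,p}},
\]
where $P$ is dyadic. The next lemma is a form of the inequalities of Wolff and Muckenhoupt--Wheeden, compare with~\cite[Secs.~3.6 and 4.5]{AH}.

\begin{lemma}\label{lem:wolff}
Let $\sigma>0$, $2<p<\infty$ and $\xi_P\coloneqq\ell(P)^\sigma\av{F}_P$. Then
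\[
\ell(Q)^{\sigma+d/p}\,Y_Q(F)\lesssim\Bigl\|\sup_{P\subseteq Q}\xi_P\one_P\Bigr\|_p.
\]
If $2<q<p$ and $\sigma=d/q-d/p$, then $\|F\|_{\X^{\sigma,p}}\lesssim\|F\|_q$.
\end{lemma}

\begin{proof}
The $p$-th power of the left-hand side is $\sum_{P\subseteq Q}|P|\xi_P^p$. Denote the supremum by $\xi^*$, and observe that $\sum_{P'\subseteq P}|P'|\xi_{P'}^2=(1-4^{-\sigma})^{-1}|P|\xi_P^2$. If $\alpha\geq\xi_Q$, the maximal cubes $P\subseteq Q$ with $\xi_P>\alpha$ satisfy $\xi_P\leq2^{d/2}\alpha$. Hence
\[
\sum_{P\subseteq Q,\ \xi_P>\alpha}|P|\xi_P^2\lesssim\alpha^2|\{\xi^*>\alpha\}|.
\]
For $\alpha<\xi_Q$ the sum is controlled by $|Q|\xi_Q^2$. Multiply by $\alpha^{p-3}$, integrate in $\alpha$, and use $\xi_Q\leq\xi^*$ on $Q$. This proves the first claim. In the second, $\av{F}_P\leq|P|^{-1/q}\|F\|_q$ implies $\xi^*\leq\|F\|_q^{1-q/p}(M_2F)^{q/p}$. Sum over the unit cubes $Q$ and apply the maximal theorem.
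\end{proof}

\subsection{Oscillations}
Let $Q$ be dyadic. Let $c_Q=c_Q(u)$ be the mean of $u$ over $5Q\cap O$ if this set has positive measure and $5Q\cap D=\emptyset$, and let $c_Q=0$ otherwise. Put
\[
\osc_Qu\coloneqq\av{u-c_Q}_{5Q},\qquad\osc_ru\coloneqq\sum_{\ell(Q)=r}(\osc_Qu)\one_Q.
\]
Then $\osc_Q$ is a seminorm, and both $\osc_Qu$ and $\av{c_Q}_{5Q}$ are at most $\av{u}_{5Q}$. Let $\zeta_Q$ be smooth, supported in $5Q$ and equal to $1$ on $4Q$. Then $c_Q\zeta_Q\in V$, and
\begin{equation}\label{eq:constant}
\cL(u-c_Q\zeta_Q)=\cL u-T^*B(c_Q,0)\quad\text{in }3Q.
\end{equation}
There is $\kappa\geq5$ for which the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\osc_Qu\lesssim\ell(Q)\av{Tu}_{\kappa Q}\qquad(u\in V)
\end{equation}
holds. Indeed, since $Tu$ contains $u$, only small cubes for which $5Q$ meets $O$ matter. If $5Q\cap D=\emptyset$, apply the usual Poincar\'e inequality to $\mathrm{E}u$ on a ball that is centered in $5Q\cap O$ and contains $5Q$. Otherwise, center the ball in $5Q\cap D$. By Assumption~D, its intersection with $D$ has $(d-1)$-dimensional Hausdorff content comparable to $\ell(Q)^{d-1}$, so Poincar\'e's inequality holds for $\mathrm{E}u$ without subtracting a constant. In both cases~\eqref{eq:extension} gives~\eqref{eq:poincare}. By a cutoff, \eqref{eq:poincare} extends to $u\in\IW^{1,p}_D$ with $p>2$.

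\begin{lemma}\label{lem:approx}
There are linear operators $S_r$ with the following properties for $2<p<\infty$ and $u\in\Lb^2+\Lb^p$.
\begin{enumerate}
\item\label{it:S1} $S_ru$ is smooth and vanishes within distance $r/2$ of $D$. One has $|S_ru|+r|\nabla S_ru|\lesssim\av{u}_{5Q}$ on each dyadic $Q$ with $\ell(Q)=r$, and $S_ru\to u$ almost everywhere on $O$ as $r\to0$.
\item\label{it:S2} $\|u-S_ru\|_{p,r}\lesssim\|\osc_ru\|_p$.
\item\label{it:S3} On $O$ one has $(S_{r/2}-S_r)u=\sum_{\ell(Q)=r}(\osc_Qu)\,\mathfrak{a}_Q$, where $\mathfrak{a}_Q$ is smooth, $\supp\mathfrak{a}_Q\subseteq2Q$, $\dist(\supp\mathfrak{a}_Q,D)\geq r/2$, and $|\partial^\alpha\mathfrak{a}_Q|\lesssim_\alpha r^{-|\alpha|}$.
\end{enumerate}
In particular, for $u\in V$ and scales $r\leq t$,
\begin{equation}\label{eq:multiscale}
\|u\|_{p,r}\lesssim\|u\|_{p,t}+\sum_{r\leq\rho\leq t}\rho\|Tu\|_{p,\rho}.
\end{equation}
\end{lemma}

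\begin{proof}
Call $Q$ \emph{good} if $2Q\cap O\neq\emptyset$ and $4Q\cap D=\emptyset$. Then $|3Q\cap O|\gtrsim|Q|$. Indeed, a ball of radius $\ell(Q)/4$ centered in $2Q\cap O$ either lies in $O$ or meets $N$, and in the latter case~\eqref{eq:thick} applies. Let $m_Q$ be the mean of $u$ over $3Q\cap O$ if $Q$ is good, and $m_Q=0$ otherwise. Take a smooth partition of unity $(\varphi_Q)_{\ell(Q)=r}$ on $\R^d$, obtained from one function by dilation and translation, with $\supp\varphi_Q\subseteq2Q$. Put $S_ru\coloneqq\sum_{\ell(Q)=r}m_Q\varphi_Q$. Then~\ref{it:S1} is clear, with convergence at the Lebesgue points of $u$ in $O$.

Let $\ell(Q)=r$. Let $Q'$ be either $Q$ or a dyadic cube of sidelength $r/2$, and suppose that $2Q\cap2Q'\cap O\neq\emptyset$. Then $4Q'\subseteq5Q$. So either $Q'$ is good or $m_{Q'}=c_Q=0$, and in both cases $|m_{Q'}-c_Q|\lesssim\osc_Qu$. With $Q'=Q$ this gives~\ref{it:S2}. For~\ref{it:S3}, write
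\[
(S_{r/2}-S_r)u=\sum_{\ell(Q)=r}\ \sum_{\ell(Q')=r/2}(m_{Q'}-m_Q)\varphi_Q\varphi_{Q'}
\]
and discard the pairs with $2Q\cap2Q'\cap O=\emptyset$. A remaining term is zero unless $Q$ or $Q'$ is good, which gives the distance to $D$. Finally, \eqref{eq:multiscale} follows from $u=S_tu+\sum_{r<\rho\leq t}(S_{\rho/2}-S_\rho)u+(u-S_ru)$, together with~\eqref{eq:scales} and~\eqref{eq:poincare}.
\end{proof}

\section{Extrapolation of the Lax--Milgram isomorphism}\label{sec:LM}

Let $\sigma>0$ and $2<p<\infty$. We compare boundedness on $\X^{\sigma,p}$ with two other conditions.

Condition \HH{\sigma,p} asks that, for all dyadic $Q$ and all $h$ that are $L$-harmonic in $3Q$,
\[
Y_Q^{\sigma,p}(Th)\lesssim\ell(Q)^{-1}\av{h}_{3Q}.
\]
It becomes weaker as $\sigma$ increases.

Condition \CC{\sigma,p} asks for constants $\delta<1$ and $K$, and scales $\theta<1$ and $R_0$, such that
\begin{equation}\label{eq:C}
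\|Tu\|_{p,\theta R}\leq\delta\theta^{-\sigma}\|Tu\|_{p,R}+K\cD_R,\qquad\cD_R\coloneqq\|u\|_{p,R}+\|F\|_{p,R}+R\|g\|_{p,R},
\end{equation}
whenever $R\leq R_0$ is a scale and $\cL u=T^*F+g$ with $u\in V$ and $F,g\in\Lb^2$. All terms in~\eqref{eq:C} are finite.

\begin{proposition}\label{prop:equivalence}
The following are equivalent:
\begin{enumerate}
\item\label{it:a} $\Pi_L$ is bounded on $\X^{\sigma,p}$,
\item\label{it:b} \HH{\sigma,p} holds,
\item\label{it:c} \CC{\sigma,p} holds,
\item\label{it:d} $\sigma>\sigma_L(p)$.
\end{enumerate}
Moreover, $\sigma_L(p)<d/q-d/p<\gamma_p$ whenever $2<q<\min\{p,\tilde q_+(L)\}$.
\end{proposition}

The proof requires four lemmas.

\begin{lemma}\label{lem:duality}
Suppose that $Y_Q(T\cL^{-1}f)\lesssim\ell(Q)$ whenever $Q$ is dyadic and $|f|\leq\one_{3Q}$. Then \HH{\sigma,p} holds.
\end{lemma}

\begin{proof}
Let $h$ be $L$-harmonic in $3Q$ and $R\coloneqq\ell(Q)$. Define $Y_Q^n$ like $Y_Q$, but using only cubes with $\ell(P)\geq2^{-n}R$. This is a continuous seminorm on $\Lb^2(Q\cap O)$. The Hahn--Banach theorem provides $G\in\Lb^2$, supported in $Q$, such that $(Th\SP G)=Y_Q^n(Th)$ and $|(F\SP G)|\leq Y_Q(F)$ for all $F\in\Lb^2$. Let $w\in V$ solve $a(v,w)=(Tv\SP G)$ for all $v\in V$. Then $(f\SP w)=(T\cL^{-1}f\SP G)$, so the hypothesis gives $\|w\|_{\Lb^1(3Q)}\lesssim R$.

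Cover $\Sigma\coloneqq\frac52Q\setminus\frac32Q$ by boundedly many cubes $P$ of sidelength $R/20$ with $3P\subseteq3Q\setminus Q$. In each $3P$ the function $w$ is $L^*$-harmonic. Lemma~\ref{lem:energy} yields
\[
\|w\|_{\Lb^2(\Sigma)}+R\|Tw\|_{\Lb^2(\Sigma)}\lesssim R^{1-d/2},\qquad R\|Th\|_{\Lb^2(\Sigma)}\lesssim\|h\|_{\Lb^2(3Q)}.
\]
Let $\eta$ be a real cutoff function supported in $\frac52Q$, with $\eta=1$ on $\frac32Q$ and $|\nabla\eta|\lesssim R^{-1}$. Since $a(h,\eta w)=0$, we have $Y_Q^n(Th)=a(\eta h,w)-a(h,\eta w)$. Only the terms containing $\nabla\eta$ survive in this difference. Therefore
\[
Y_Q^n(Th)\lesssim R^{-1}\bigl(\|h\|_{\Lb^2(\Sigma)}\|Tw\|_{\Lb^2(\Sigma)}+\|Th\|_{\Lb^2(\Sigma)}\|w\|_{\Lb^2(\Sigma)}\bigr)\lesssim R^{-1}\av{h}_{3Q},
\]
uniformly in $n$.
\end{proof}

\begin{lemma}\label{lem:Lq}
Let $2<q<p$ and $\sigma=d/q-d/p$. If $\|\Pi_LF\|_{\X^{\sigma,p}}\lesssim\|F\|_q$ for all $F\in\Lb^q\cap\Lb^2$, then \HH{\sigma,p} holds.
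\end{lemma}

\begin{proof}
Let $|f|\leq\one_{3Q}$ and $R\coloneqq\ell(Q)$. By the Sobolev embedding for $\IW^{1,q'}_D$ and the Hahn--Banach theorem, there is $F_0\in\Lb^q$ with $(f\SP v)=(F_0\SP Tv)$ on $\IW^{1,q'}_D$ and $\|F_0\|_q\lesssim\|f\|_{q_*}\lesssim R^{1+d/q}$. Take $\chi\in\mathrm{C}_0^\infty(\R^d)$ with $\chi=1$ on $3Q$ and $|\chi|+|\nabla\chi|\lesssim1$. For $v\in V$ the product rule gives $(f\SP v)=(F_0\SP T(\chi v))=(F\SP Tv)$, where $F$ has compact support and $|F|\lesssim|F_0|$. Thus $F\in\Lb^q\cap\Lb^2$ and $T\cL^{-1}f=\Pi_LF$. It follows that $Y_Q(T\cL^{-1}f)\lesssim R^{-d/q}\|F\|_q\lesssim R$, and Lemma~\ref{lem:duality} applies.
\end{proof}

The next lemma is the reason why the critical curve is never attained.

\begin{lemma}\label{lem:datko}
\HH{\sigma,p} implies \CC{\sigma,p}.
\end{lemma}

\begin{proof}
Let $\cL u=T^*F+g$ and let $R$ be a scale.

\textbf{Step 1}: Comparison with $L$-harmonic functions. Let $Q$ be dyadic with $\ell(Q)=R$, and put $d_Q\coloneqq\av{u}_{5Q}+\av{F}_{5Q}+R\av{g}_{5Q}$. By the Lax--Milgram lemma there is $v\in V(3Q)$ with $\cL v=T^*(F-B(c_Q,0))+g$ in $3Q$. Lemma~\ref{lem:energy}~\ref{it:FK} gives $R^{-1}\av{v}_{3Q}\lesssim\av{Tv}_{3Q}\lesssim d_Q$. By~\eqref{eq:constant}, $h\coloneqq u-c_Q\zeta_Q-v$ is $L$-harmonic in $3Q$. Hence \HH{\sigma,p} and~\eqref{eq:poincare} yield
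\[
Y_Q(Th)\lesssim R^{-1}\osc_Qu+d_Q\lesssim\av{Tu}_{\kappa Q}+d_Q.
\]
On $Q$ we have $Tu-Th=Tv+(c_Q,0)$, so $Y_Q^n(Tu-Th)\lesssim_nd_Q$ for every $n$. Take $p$-th powers, multiply by $|Q|$ and sum over $Q$ to get
\begin{equation}\label{eq:summed}
\sum_{k=0}^n2^{-k\sigma p}\|Tu\|_{p,2^{-k}R}^p\leq C_0\|Tu\|_{p,R}^p+K_n\cD_R^p,
\end{equation}
where $C_0$ does not depend on $n$.

\textbf{Step 2}: Restarting at a good scale. Choose $k$ for which the summand in~\eqref{eq:summed} is smallest. It is at most $1/n$ times the right-hand side. Apply~\eqref{eq:summed} again with $2^{-k}R$ in place of $R$, and keep only the summand with index $n-k$. Since $\cD_{2^{-k}R}\leq2^{n\gamma_p}\cD_R$, we find
\[
2^{-n\sigma p}\|Tu\|_{p,2^{-n}R}^p\leq C_02^{-k\sigma p}\|Tu\|_{p,2^{-k}R}^p+K_n\cD_{2^{-k}R}^p\leq\frac{C_0^2}{n}\|Tu\|_{p,R}^p+K_n'\cD_R^p.
\]
Fix $n>C_0^2$. Then~\eqref{eq:C} holds with $\theta=2^{-n}$ and $R_0=1$.
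\end{proof}

\begin{lemma}\label{lem:iteration}
Suppose \CC{\sigma,p}. There is $\sigma_0\in(0,\sigma)$ such that, for each fixed $\tau\geq\sigma_0$,
\begin{equation}\label{eq:I}
r^\tau\|Tu\|_{p,r}\lesssim t^\tau\|Tu\|_{p,t}+\sum_{r\leq R\leq t}R^\tau\bigl(\|F\|_{p,R}+R\|g\|_{p,R}\bigr)
\end{equation}
whenever $\cL u=T^*F+g$ and $r\leq t$ are scales. Both $\sigma_0$ and the implicit constant depend on $L$ only through the constants in \CC{\sigma,p}.
\end{lemma}

\begin{proof}
Choose $\sigma_0\in(0,\sigma)$ with $\delta\theta^{-\sigma}\leq\theta^{-\sigma_0}$, and put $\beta_R\coloneqq R^\tau\|Tu\|_{p,R}$. Then $\beta_{\theta R}\leq\beta_R+KR^\tau\cD_R$ for $R\leq R_0$. Suppose first that $t\leq R_0$. Iterating, and using~\eqref{eq:scales} for the intermediate scales, we obtain
\[
\beta^*\coloneqq\max_{r\leq R\leq t}\beta_R\lesssim\beta_t+\sum_{r\leq R\leq t}R^\tau\cD_R.
\]
By~\eqref{eq:multiscale} and $\tau>0$, the contribution of $u$ to the last sum satisfies
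\[
\sum_{r\leq R\leq t}R^\tau\|u\|_{p,R}\lesssim t^\tau\|u\|_{p,t}+\sum_{r\leq\rho\leq t}\rho\beta_\rho\lesssim\beta_t+t\beta^*.
\]
The term $t\beta^*$ can be absorbed when $t$ is at most some fixed scale $t_0$. This proves~\eqref{eq:I} for $t\leq t_0$. The general case follows because the norms $\|\cdot\|_{p,R}$ with $R\geq t_0$ are all comparable.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equivalence}]
Let $2<q<\min\{p,\tilde q_+(L)\}$. Then $\Pi_L$ is $\Lb^q$-bounded, so \HH{d/q-d/p,p} holds by Lemmas~\ref{lem:wolff} and~\ref{lem:Lq}. The final claim will follow from this and the equivalence.

In particular, \ref{it:b} is always true if $\sigma\geq\gamma_p$. If $\sigma<\gamma_p$, then $\sigma=d/q-d/p$ for some $q\in(2,p)$, and the same two lemmas show that~\ref{it:a} implies~\ref{it:b}. By Lemma~\ref{lem:datko}, \ref{it:b} implies~\ref{it:c}.

Assume~\ref{it:c} and let $\sigma'>\sigma_0$. Apply~\eqref{eq:I} to $u=\cL^{-1}T^*F$ with $\tau=\sigma_0$ and $t=1$. Since $\|\Pi_LF\|_{p,1}\lesssim\|F\|_{p,1}$, we get
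\[
r^{\sigma'}\|\Pi_LF\|_{p,r}\lesssim\sum_{R\geq r}(r/R)^{\sigma'-\sigma_0}R^{\sigma'}\|F\|_{p,R}.
\]
By Young's inequality $\Pi_L$ is bounded on $\X^{\sigma',p}$. This gives~\ref{it:a} and~\ref{it:d}. Finally, \ref{it:d} gives~\ref{it:a}, and hence~\ref{it:b}, for some exponent smaller than $\sigma$. Therefore it gives~\ref{it:b} for $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{it:convex}]
We use that \HH{\sigma,p} holds exactly for $\sigma>\sigma_L(p)$. By H\"older's inequality, $Y_Q^{\sigma,p}(F)$ is logarithmically convex in $(\sigma,1/p)$, so $\sigma_L$ is convex in $1/p$. The inclusion $\ell^p\subseteq\ell^q$ gives $\sigma_L(q)\leq\sigma_L(p)+d/p-d/q$ for $p\leq q$. Letting $q\uparrow p$ in the last claim of Proposition~\ref{prop:equivalence} shows that $\sigma_L(p)=0$ for $p\leq\tilde q_+(L)$. Monotonicity follows from this and convexity.
\end{proof}

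\section{Extrapolation of fractional powers}\label{sec:sufficient}

This section contains the sufficiency parts of Theorem~\ref{thm:main}. We first translate~\eqref{eq:I} into a smoothing estimate for the semigroup.

\begin{lemma}\label{lem:smoothing}
Let $2<p<\infty$ and $\sigma>\sigma_L(p)$. For scales $r\leq t$ and $f\in\Lb^2$,
\[
t\|T\e^{-t^2L}f\|_{p,r}\lesssim(t/r)^\sigma\|f\|_{p,t}.
\]
If $\sigma_L(p)<1$, then the semigroup is $\Lb^p$-bounded. Its bound depends on $L$ only through the coefficient bounds and the constants in \CC{1,p}.
\end{lemma}

\begin{proof}
Let $\sigma_0<\sigma$ be as in Lemma~\ref{lem:iteration}, and normalize $\|f\|_{p,t}=1$. The functions $u_k\coloneqq(t^2L)^k\e^{-t^2L}f$ satisfy $\cL u_k=t^{-2}u_{k+1}$ and $\|u_k\|_{p,t}+t\|Tu_k\|_{p,t}\lesssim_k1$. We claim that
\[
t\|Tu_k\|_{p,r}\lesssim_k(t/r)^{\sigma_0+k}\qquad(r\leq t).
\]
If $\sigma_0+k\geq\gamma_p$, this follows from~\eqref{eq:scales}. Suppose it holds for $k+1$, and put $\tau\coloneqq\sigma_0+k$. Then~\eqref{eq:multiscale} gives $\|u_{k+1}\|_{p,R}\lesssim(t/R)^\tau$ for $R\leq t$, and~\eqref{eq:I} gives
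\[
(r/t)^\tau\,t\|Tu_k\|_{p,r}\lesssim1+\sum_{r\leq R\leq t}(R/t)^{\tau+1}\|u_{k+1}\|_{p,R}\lesssim1.
\]
The claim follows by downward induction, and $k=0$ yields the first assertion.

If $\sigma_L(p)<1$, take $\sigma=1$, so that $\sigma_0<1$. The claim and~\eqref{eq:multiscale} bound $\|u_0\|_{p,r}$ uniformly in $r$. In other words, $\|\e^{-t^2L}f\|_p\lesssim\|f\|_{p,t}$. Any positive time can be written as $t^2+z$, where $t$ is a scale, $z\geq0$, and either $z\leq3t^2$ or $t=1$. In the first case $\e^{-zL}$ is uniformly bounded for $\|\cdot\|_{p,t}$ by Schur's test. The same is true in the second case, since $\|\one_E\e^{-zL}\one_{E'}\|_{\Lb^2\to\Lb^2}\lesssim\e^{-\lambda z/2}\e^{-c\dist(E,E')^2/(2z)}$. As $\|f\|_{p,t}\leq\|f\|_p$, the proof is complete.
\end{proof}

Next, we control the interpolation norm by a square function.

\begin{lemma}\label{lem:atomic}
Let $0<s<1$ and $2<p<\infty$. For $u\in\Lb^p$ one has
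\[
\|u\|_{\IH^{s,p}_D}\lesssim\|u\|_p+\Bigl\|\Bigl(\sum_rr^{-2s}(\osc_ru)^2\Bigr)^{1/2}\Bigr\|_p,
\]
and $u\in\IH^{s,p}_D$ if the right-hand side is finite.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:approx}, $\|S_1u\|_{\IW^{1,p}_D}\lesssim\|u\|_p$ and $u-S_1u=\sum_r\sum_{\ell(Q)=r}(\osc_Qu)\mathfrak{a}_Q$ almost everywhere on $O$. For a finite family $\mathcal{Q}$ of dyadic cubes with $\mathfrak{a}_Q\neq0$, put
\[
U_{\mathcal{Q}}\coloneqq\sum_{Q\in\mathcal{Q}}(\osc_Qu)\mathfrak{a}_Q,\qquad G_{\mathcal{Q}}\coloneqq\Bigl(\sum_{Q\in\mathcal{Q}}\ell(Q)^{-2s}(\osc_Qu)^2\one_Q\Bigr)^{1/2}.
\]
It suffices to show $\|U_{\mathcal{Q}}\|_{\IH^{s,p}_D}\lesssim\|G_{\mathcal{Q}}\|_p$, for then the series converges in $\IH^{s,p}_D$ by dominated convergence.

Let $\varrho\coloneqq\min\{1,\dist(\cdot,D)\}$. For $j\geq0$ let $\mathcal{Q}_j$ consist of those $Q\in\mathcal{Q}$ for which the minimum of $\varrho$ on $\supp\mathfrak{a}_Q$ lies in $(2^{-j-1},2^{-j}]$. Such cubes satisfy $\ell(Q)\leq2^{1-j}$, and $\frac12\leq2^j\varrho\leq1+4\sqrt d$ on $\supp\mathfrak{a}_Q$. Fix $\chi\in\mathrm{C}_0^\infty(0,\infty)$ equal to $1$ on $[\frac12,1+4\sqrt d]$, and put $\chi_j\coloneqq\chi(2^j\varrho)$. The supports of the $\chi_j$ have bounded overlap, each has positive distance to $D$, and $|\nabla\chi_j|\lesssim2^j$.

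Let $J_j\coloneqq(4^{j-1}-\Delta)^{1/2}$ on $\R^d$. After dilation by $2^{j-1}$, the functions $\mathfrak{a}_Q$ with $Q\in\mathcal{Q}_j$ become smooth atoms on dyadic cubes of sidelength at most $1$. The atomic estimate for $\mathrm{H}^{s,p}(\R^d)=\mathrm{F}^s_{p,2}(\R^d)$ requires no moment conditions when $s>0$, see~\cite{FJ} or~\cite[Thm.~13.8]{Triebel}. Scaled back, it reads
\[
\|J_j^sU_{\mathcal{Q}_j}\|_p\lesssim\|G_{\mathcal{Q}_j}\|_p.
\]
Consider $\Phi(z)\coloneqq\e^{(z-s)^2}\sum_j(\chi_jJ_j^{s-z}U_{\mathcal{Q}_j})|_O$. This function is holomorphic with values in $\IW^{1,p}_D$, and $\Phi(s)=U_{\mathcal{Q}}|_O$. By Mihlin's theorem and scaling, $\|J_j^{iy}\|_{\Lb^p\to\Lb^p}$ grows at most polynomially in $y\in\R$, and $\|T(\chi_jJ_j^{-1}h)\|_p\lesssim\|h\|_p$, both uniformly in $j$. Bounded overlap and $p\geq2$ now give
\[
\|\Phi(iy)\|_p^p+\|T\Phi(1+iy)\|_p^p\lesssim\sum_j\|G_{\mathcal{Q}_j}\|_p^p\leq\|G_{\mathcal{Q}}\|_p^p.\qedhere
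\]
\end{proof}

\begin{proposition}\label{prop:sufficient}
If $2<p<\infty$ and $0<s<1-\sigma_L(p)$, then $L^{s/2}$ is a $p$-isomorphism.
\end{proposition}

\begin{proof}
By continuity of $\sigma_L$ there are $q>p$ and $\alpha>s$ with $\sigma_L(q)<1-\alpha$. Lemma~\ref{lem:smoothing} gives $p<q\leq p_+(L)$. In view of Lemma~\ref{lem:upper}, it remains to estimate $u\coloneqq L^{-s/2}f$ in $\IH^{s,p}_D$ for $f\in\Lb^p\cap\Lb^2$. We know that $\|u\|_p\lesssim\|f\|_p$.

\textbf{Step 1}: A weighted estimate. Let $r,t$ be scales, $R\coloneqq\max\{r,t\}$ and $g\in\Lb^2$. We claim that for dyadic $Q$ with $\ell(Q)=R$,
\begin{equation}\label{eq:offdiag}
\Bigl(\frac1{|Q|}\int_Q(\osc_r\e^{-t^2L}g)^q\Bigr)^{1/q}\lesssim\Bigl(\frac rR\Bigr)^\alpha\sum_{\ell(Q')=R}\e^{-c\dist(Q,Q')/R}\av{g}_{Q'}.
\end{equation}
If $r\geq t$, this follows from $\osc_Q\leq\av{\cdot}_{5Q}$ and Proposition~\ref{prop:known}~\ref{it:gaffney}. If $r<t$, pick $\sigma\in(\sigma_L(q),1-\alpha)$. For dyadic $Q',Q''$ of sidelength $t$, Lemma~\ref{lem:smoothing} on the one hand, and~\eqref{eq:scales} with Proposition~\ref{prop:known}~\ref{it:gaffney} on the other, give
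\[
t\|\one_{Q''}T\e^{-t^2L}(\one_{Q'}g)\|_{q,r}\lesssim\min\bigl\{(t/r)^\sigma,\ (t/r)^{\gamma_q}\e^{-c\dist(Q',Q'')^2/t^2}\bigr\}\,t^{d/q}\av{g}_{Q'}.
\]
Taking a geometric mean, the minimum is controlled by $(t/r)^{1-\alpha}\e^{-c'\dist(Q',Q'')/t}$. Sum over $Q'$ and over those $Q''$ that meet $\kappa Q$, and use~\eqref{eq:poincare}. This proves~\eqref{eq:offdiag}.

Let $\nu\coloneqq(q/2)'$ and $w\geq0$. The $\Lb^\nu$-average of $w$ over $Q$ is controlled by $(1+\dist(Q,Q')/R)^d\inf_{Q'}M_\nu w$. Apply H\"older's inequality on each $Q$, then~\eqref{eq:offdiag} and the Cauchy--Schwarz inequality in $Q'$. Summation over $Q$ gives
\begin{equation}\label{eq:weighted}
\|\osc_r\e^{-t^2L}g\|_{\Lb^2(w)}\lesssim\min\{1,r/t\}^\alpha\,\|g\|_{\Lb^2(M_\nu w)}.
\end{equation}

\textbf{Step 2}: Decomposition of $u$. Let $\psi(z)\coloneqq z^{-s/2}(\e^{-z}-\e^{-7z})$. Put $f_t\coloneqq\psi(t^2L)f$ for scales $t<1$, and $f_1\coloneqq\e^{-L}u$. For $t<1$ we have $t^s\e^{-t^2L}f_t=(\e^{-2t^2L}-\e^{-8t^2L})u$. The sum telescopes, so that
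\[
u=\sum_tt^s\e^{-t^2L}f_t\qquad\text{in }\Lb^2.
\]
The finite sums $\sum_t\pm\psi(t^2z)$ are uniformly bounded on each sector of angle less than $\pi/2$. Hence the $\mathrm{H}^\infty$-calculus and Khintchine's inequality give $\|(\sum_t|f_t|^2)^{1/2}\|_p\lesssim\|f\|_p$.

\textbf{Step 3}: Conclusion. Let $w\geq0$ with $\|w\|_{(p/2)'}=1$. By~\eqref{eq:weighted},
\[
r^{-s}\|\osc_ru\|_{\Lb^2(w)}\lesssim\sum_t(t/r)^s\min\{1,r/t\}^\alpha\|f_t\|_{\Lb^2(M_\nu w)}.
\]
Since $0<s<\alpha$, Young's inequality applies. Using also $\nu<(p/2)'$, we obtain
\[
\int\sum_rr^{-2s}(\osc_ru)^2\,w\lesssim\int\sum_t|f_t|^2M_\nu w\lesssim\|f\|_p^2.
\]
Take the supremum over $w$ and apply Lemma~\ref{lem:atomic}.
\end{proof}

\section{Necessary conditions}\label{sec:necessary}

For $0\leq s<1$ put $\cN_su\coloneqq M_2u+\sup_rr^{-s}\osc_ru$.

\begin{lemma}\label{lem:maximal}
If $0\leq s<1$ and $2<p<\infty$, then $\|\cN_su\|_p\lesssim\|u\|_{\IH^{s,p}_D}$.
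\end{lemma}

\begin{proof}
The case $s=0$ and the bound for $M_2u$ follow from the maximal theorem. Let $s>0$ and $u=\Phi(s)$, where $\Phi$ is admissible for complex interpolation. Each $\osc_Q$ is a continuous seminorm on $\Lb^p$. By the Poisson integral form of the three lines theorem~\cite[Lem.~4.3.2]{BL}, there are probability measures $\mu_0,\mu_1$ on $\R$, depending only on $s$, such that
\[
\osc_Qu\leq\Bigl(\int\osc_Q\Phi(iy)\dd\mu_0(y)\Bigr)^{1-s}\Bigl(\int\osc_Q\Phi(1+iy)\dd\mu_1(y)\Bigr)^s.
\]
With~\eqref{eq:poincare}, this gives the pointwise bound
\[
\sup_rr^{-s}\osc_ru\lesssim\Bigl(\int M_2\Phi(iy)\dd\mu_0(y)\Bigr)^{1-s}\Bigl(\int M_2T\Phi(1+iy)\dd\mu_1(y)\Bigr)^s.
\]
Conclude with the inequalities of H\"older and Minkowski and the maximal theorem.
\end{proof}

\begin{lemma}\label{lem:necessary}
Let $0\leq s<1$ and $2<p<\infty$. Let $2\leq q_1\leq p$ satisfy $q_1<p_+(L)$ and $d/q_1-d/p<2-s$. Suppose that
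\[
\|\e^{-tL}\|_{\Lb^{q_1}\to\Lb^p}\lesssim t^{-\frac d2(\frac1{q_1}-\frac1p)}\qquad\text{and}\qquad\|\cN_sL^{-s/2}f\|_p\lesssim\|f\|_p
\]
for $t>0$ and $f\in\Lb^p\cap\Lb^2$. Then $\sigma_L(p)<1-s$.
\end{lemma}

\begin{proof}
Put $\sigma\coloneqq1-s$. Since $\sigma_L(p)<\gamma_p$, we may assume $\sigma<\gamma_p$. Then there is $q_0\in(2_*,2)$ with $d/q_0-d/p>2-s$. By Proposition~\ref{prop:known}~\ref{it:hyper} and the semigroup law, the first hypothesis also holds with $q_0$ in place of $q_1$.

Let $Q$ be dyadic, $R\coloneqq\ell(Q)$, $|f|\leq\one_{3Q}$ and $v\coloneqq\cL^{-1}f=L^{-s/2}L^{s/2-1}f$. Use the exponent $q_1$ for $t\leq R^2$ and $q_0$ for $t>R^2$ to find
\[
\|\cN_sv\|_p\lesssim\|L^{s/2-1}f\|_p\lesssim\int_0^\infty t^{-s/2}\min_{i=0,1}\Bigl(t^{-\frac d2(\frac1{q_i}-\frac1p)}R^{d/q_i}\Bigr)\dd t\lesssim R^{1+\sigma+d/p}.
\]
For dyadic $P\subseteq Q$, apply Lemma~\ref{lem:energy}~\ref{it:cacc} to $v-c_P\zeta_P$, taking~\eqref{eq:constant} into account. This gives
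\[
\ell(P)^\sigma\av{Tv}_P\lesssim\ell(P)^{-s}\osc_Pv+\av{v}_{5P}+\ell(P)^{1+\sigma}\lesssim\inf_P\cN_sv+R^{1+\sigma}.
\]
Lemma~\ref{lem:wolff} yields $Y_Q^{\sigma,p}(Tv)\lesssim R$. Now apply Lemma~\ref{lem:duality} and Proposition~\ref{prop:equivalence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~\ref{it:small}--\ref{it:semigroup}]
By Proposition~\ref{prop:equivalence}, $\Pi_L$ is bounded on $\X^{\sigma,p}$ exactly when $\sigma>\sigma_L(p)$.

\textbf{Part~\ref{it:semigroup}}. If $2<p<p_+(L)$, then Lemma~\ref{lem:necessary} with $s=0$ and $q_1=p$ gives $\sigma_L(p)<1$. Conversely, if $\sigma_L(p)<1$, then $\sigma_L(q)<1$ for some $q>p$, and Lemma~\ref{lem:smoothing} gives $p<p_+(L)$. The statement for $p<2$ follows from this, applied to $L^*$, and~\eqref{eq:interval}.

\textbf{Part~\ref{it:large}}. Sufficiency is Proposition~\ref{prop:sufficient}. Suppose that $L^{s/2}$ is a $p$-isomorphism. By Lemmas~\ref{lem:maximal} and~\ref{lem:upper}, the sublinear operator $\cN_sL^{-s/2}$ is $\Lb^q$-bounded for $q=p$ and for $2<q<\tilde q_+(L)$. By Marcinkiewicz interpolation it is so for all $q\in(2,p]$. Lemma~\ref{lem:necessary} shows that $\sigma_L(q)<1-s$ for every $q\in(2,p]$ with $q<p_+(L)$. If we had $p\geq p_+(L)$, continuity would give $\sigma_L(p_+(L))\leq1-s<1$, contrary to~\ref{it:semigroup}. So we may take $q=p$.

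\textbf{Part~\ref{it:small}}. Sufficiency is contained in Lemma~\ref{lem:upper}. Suppose that $L^{s/2}$ is a $p$-isomorphism although $1<p\leq q\coloneqq p_-(L)$. For $1<r<2$ define $r^\sharp$ by $1/r^\sharp=1/r-s/d$. Interpolating the Sobolev embedding gives $\IH^{s,r}_D\subseteq\Lb^{r^\sharp}$. Hence $L^{-s/2}$ is $\Lb^r\to\Lb^{r^\sharp}$ bounded for $r=p$ and for $q<r<2$. By the Riesz--Thorin theorem, the same holds for $r=q$.

Since $q\leq2_*$, we have $q<q^\sharp\leq2$. The functional calculus on $\Lb^{q^\sharp}$ therefore gives
\[
\|\e^{-tL}f\|_{q^\sharp}=\|L^{s/2}\e^{-tL}L^{-s/2}f\|_{q^\sharp}\lesssim t^{-s/2}\|f\|_q.
\]
By duality, Lemma~\ref{lem:necessary} applies to $L^*$ with smoothness $0$, exponent $q'$ and $q_1=(q^\sharp)'$. It yields $\sigma_{L^*}(q')<1$. Then~\ref{it:semigroup} gives $q'<p_+(L^*)=q'$, a contradiction.
\end{proof}

\section{Perturbation of the coefficients}\label{sec:perturbation}

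Objects that belong to a second matrix $B'\in\mathcal{E}$ carry a prime.

\begin{lemma}\label{lem:perturb}
Let $\sigma>\sigma_L(p)$. There is $\varepsilon>0$ such that $L'$ satisfies \CC{\sigma,p} whenever $\|A'-A\|_\infty<\varepsilon$. The constants are uniform as long as $\|B'\|_\infty$ stays bounded.
\end{lemma}

\begin{proof}
If $\cL'u=T^*F+g$, then $\cL u=T^*(F+F_1)+g+g_1$, where
\[
F_1\coloneqq\bigl((b_0-b_0')u,\ (b_1-b_1')u+(A-A')\nabla u\bigr),\qquad g_1\coloneqq(b_2-b_2')\nabla u.
\]
So~\eqref{eq:C} for $L$ gives
\[
\|Tu\|_{p,\theta R}\leq\bigl(\delta\theta^{-\sigma}+K\varepsilon+KR\|b_2-b_2'\|_\infty\bigr)\|Tu\|_{p,R}+K'\cD_R,
\]
where $\cD_R$ is formed with $u$, $F$ and $g$. For small $\varepsilon$ and $R$, the factor in parentheses is at most $\frac{1+\delta}2\theta^{-\sigma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
For $p>2$, part~\ref{it:uniform} follows from Theorem~\ref{thm:main}~\ref{it:semigroup}, Lemma~\ref{lem:perturb} with $\sigma=1$, and Lemma~\ref{lem:smoothing}. For $p<2$ use duality. Part~\ref{it:lower} follows from Lemma~\ref{lem:perturb} with $A'=A$ and Theorem~\ref{thm:main}~\ref{it:semigroup}, applied to $L$ and $L^*$.

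We turn to~\ref{it:open}. Let $L^{s/2}$ be a $p$-isomorphism. Then $p_-(L)<p<p_+(L)$ by Theorem~\ref{thm:main} and Proposition~\ref{prop:known}~\ref{it:root}.

\textbf{Case 1}: $p<\tilde q_+(L)$. Choose $p_-(L)<p_0<p_1<\tilde q_+(L)$ such that $(p_0,p_1)$ contains $2$ and $p$. For $B'$ near $B$, part~\ref{it:uniform} gives $p_-(L')\leq p_0$. Moreover, the series $\sum_k(\cL^{-1}(\cL-\cL'))^k\cL^{-1}$ converges for both exponents $2$ and $p_1$, so $\tilde q_+(L')\geq p_1$. By Lemma~\ref{lem:upper}, all pairs in $(0,1]\times(p_0,p_1)$ are admissible for $L'$.

\textbf{Case 2}: $p\geq\tilde q_+(L)$. Then $s<1$, and there is $\sigma$ with $\sigma_L(p)<\sigma<1-s$. For $B'$ near $B$ and $q>2$, Lemma~\ref{lem:perturb} and Theorem~\ref{thm:main}~\ref{it:convex} give $\sigma_{L'}(q)<\sigma+|d/p-d/q|$. By Theorem~\ref{thm:main}~\ref{it:large}, all triples near $(B,s,p)$ are admissible.

For holomorphy we use Vitali's theorem, as in~\cite{E}. By part~\ref{it:uniform} and Lemma~\ref{lem:upper}, the operators $L_{B'}^{s/2}\colon\IH^{s,p}_D\to\Lb^p$ are uniformly bounded for $B'$ near $B$. It is thus enough to check that $(L_{B'}^{s/2}u\SP h)$ is holomorphic along complex lines for $u\in\IW^{1,p}_D\cap V$ and $h\in\Lb^{p'}\cap\Lb^2$. For $t>0$, the function $(L_{B'}^{s/2}\e^{-tL_{B'}}u\SP h)$ is holomorphic, being a Cauchy integral of resolvents. These functions are locally uniformly bounded by Lemma~\ref{lem:upper} with $p=2$, and they converge pointwise to $(L_{B'}^{s/2}u\SP h)$ as $t\to0$.
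\end{proof}

\section{Jumps of the endpoints}\label{sec:jump}

We use a singular drift that makes one spherical harmonic grow towards the origin and another one decay. The drift is switched off on long spherical shells, and there a slow rotation can exchange the two modes. This mechanism is known from the discontinuity of Lyapunov exponents, see for instance~\cite{Bochi}. The matrices below are elliptic in the sense of this article and of~\cite{B}, but not pointwise.

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Write $\tau\coloneqq-\log|x|$ and fix $K_0\in(2,9/4)$.

\textbf{Step 1}: A family of operators. For measurable $K\colon\R\to[-K_0,K_0]$ put $\Psi(x)\coloneqq K(\tau)x_3|x|^{-2}x$ and
\[
a_K(u,v)\coloneqq\int_{\R^3}\nabla u\cdot\nabla\bar v+u\bar v-i\,\Psi\cdot(\nabla u\times\nabla\bar v)\dd x.
\]
This form is Hermitian and has bounded coefficients. In the sense of distributions, $\mathbf{b}\coloneqq\curl\Psi=K(\tau)|x|^{-2}(-x_2,x_1,0)$. So the associated operator is
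\[
H_K=-\Delta+i\,\mathbf{b}\cdot\nabla+1.
\]
Let $Y_{k,\mu}$, $|\mu|\leq k$, be the standard spherical harmonics. On the corresponding component $u_{k,\mu}$ of $u$, the term $i\,\mathbf{b}\cdot\nabla$ acts as multiplication by $-\mu K|x|^{-2}$. Hardy's inequality gives $\|\nabla u_{k,\mu}\|_2^2\geq(k+\frac12)^2\||x|^{-1}u_{k,\mu}\|_2^2$, and $k\leq\frac49(k+\frac12)^2$ for all integers $k\geq0$. Hence $a_K$ is elliptic with $\lambda=1-4K_0/9$.

Let $u$ be $H_K$-harmonic in a ball around $0$ of radius at most $1$, and let $w(\tau)$ be the $Y_{k,\mu}$-coefficient of $\omega\mapsto u(\e^{-\tau}\omega)$. Then $y\coloneqq\e^{-\tau/2}w$ is square integrable near $\infty$ by Hardy's inequality, and
\[
y''=Wy,\qquad W\coloneqq(k+\tfrac12)^2-\mu K+\e^{-2\tau}.
\]
For $\tau\geq0$ the function $W$ lies between positive constants. By Sturm comparison, the square integrable solutions are the multiples of one positive solution $y$, and $\nu\coloneqq-y'/y$ satisfies $\inf\sqrt W\leq\nu\leq\sup\sqrt W$. Thus
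\begin{equation}\label{eq:riccati}
\nu^2=W+\nu',\qquad|w(\tau_2)|=|w(\tau_1)|\exp\int_{\tau_1}^{\tau_2}\bigl(\tfrac12-\nu\bigr).
\end{equation}
If $(k,\mu)\neq(1,\pm1)$, then $W\geq\frac14$, so $|w|$ is non-increasing. If $k=1$, then $0<\nu\leq\frac52$.

\textbf{Step 2}: Choice of $K$. Fix a large integer $\Lambda$. Put $n_0\coloneqq1$ and, for $j\geq1$,
\[
l_j\coloneqq2n_{j-1},\qquad n_j\coloneqq\Lambda^jl_j,\qquad Z_j\coloneqq\bigcup_{n\geq1}[nn_j-l_j,\,nn_j).
\]
Let $K=K_0$ on $[0,\infty)\setminus\bigcup_jZ_j$ and $K=0$ elsewhere. As $|Z_j\cap[0,\tau]|\leq\Lambda^{-j}\tau$,
\begin{equation}\label{eq:mean}
\int_0^\tau\bigl(\tfrac94-K\bigr)\leq\beta^2\tau,\qquad\text{where}\quad\beta^2\coloneqq\tfrac94-K_0+\frac{K_0}{\Lambda-1}.
\end{equation}
By the choice of $K_0$ and $\Lambda$, the number $\beta>0$ can be made arbitrarily small.

Let $K_j\coloneqq(-1)^nK$ on $[nn_j,(n+1)n_j)$ for each integer $n$. For $i\leq j$, the set $Z_i$ is $n_j$-periodic on $[0,\infty)$. For $i>j$, it is a union of intervals $[2nn_j,(2n+2)n_j)$. Hence $K_j$ has integral zero over each such interval, and its primitive is bounded.

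\textbf{Step 3}: $H_{K_j}$ is equivalent to a small perturbation of $H_K$. Put $\vartheta_j(\tau)\coloneqq\pi|Z_j\cap(-\infty,\tau]|/l_j$. Let $\Phi_j$ rotate each sphere $|x|=\e^{-\tau}$ about the $x_1$-axis by the angle $\vartheta_j(\tau)$. This map is bi-Lipschitz and preserves measure. Let $B$ be the coefficient matrix of $a_K$, and let $B_j$ be that of $a_{K_j}(u\circ\Phi_j^{-1},v\circ\Phi_j^{-1})$ after the change of variables. Composition with $\Phi_j$ is an isometry of every $\Lb^p$ and an automorphism of every $\W^{1,p}$. So $B_j\in\mathcal{E}$, and $L_{B_j}$ and $H_{K_j}$ have the same numbers $p_\pm$ and $\tilde q_+$.

Where $\tau\in Z_j$, both $K$ and $K_j$ vanish, and the Jacobian matrix of $\Phi_j$ differs from a rotation by at most $C/l_j$. Where $\tau\in[nn_j,(n+1)n_j)\setminus Z_j$ with $n\geq0$, the map $\Phi_j$ is the rotation by $n\pi$. It preserves triple products and multiplies $x_3$ by $(-1)^n$, so $B_j=B$ there. Also $B_j=B$ where $\tau<0$. Hence $\|B_j-B\|_\infty\lesssim1/l_j\to0$.

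\textbf{Step 4}: The interval for $H_K$. Take $(k,\mu)=(1,1)$ and the positive solution $y$. By~\eqref{eq:riccati} and~\eqref{eq:mean}, $\int_0^\tau\nu^2\leq\beta^2\tau+3$. The Cauchy--Schwarz inequality gives $\int_0^\tau\nu\leq\beta\tau+C$, and so $w(\tau)\gtrsim\e^{(1/2-\beta)\tau}$. Since $y$ and $y'$ are square integrable, $u\coloneqq w(\tau)Y_{1,1}$ has finite energy in the unit ball. It solves the equation there, because a point has capacity zero. After a cutoff, $u$ belongs to $V$ and is $H_K$-harmonic in $\mathrm{B}(0,\frac12)$.

The angular part of the gradient shows that $\av{\nabla u}_{[-r,r]^3}\gtrsim r^{\beta-3/2}$ for small $r$. If $2<p<p_+(H_K)$, then \HH{1,p} holds. Applied to the eight dyadic cubes of sidelength $\frac18$ with vertex $0$, it gives $\av{\nabla u}_{[-r,r]^3}\lesssim r^{-1-3/p}$. Therefore $p_+(H_K)\leq6/(1-2\beta)$. Self-adjointness and the inequality $p_+\geq\tilde q_+^{\,*}$ yield
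\[
p_-(H_K)\geq\frac{6}{5+2\beta},\qquad\tilde q_+(H_K)\leq\frac{6}{3-2\beta}.
\]
For small $\beta$, this is the assertion on $L_B=H_K$.

\textbf{Step 5}: $p_-(H_{K_j})=1$. Constants may now depend on $j$. For $(k,\mu)=(1,\pm1)$, Step~2 and~\eqref{eq:riccati} give
\[
\frac52\int_{\tau_1}^{\tau_2}\nu\geq\int_{\tau_1}^{\tau_2}\nu^2\geq\frac94(\tau_2-\tau_1)-C\qquad(0\leq\tau_1\leq\tau_2).
\]
Hence $|w(\tau_2)|\lesssim|w(\tau_1)|$, uniformly over all modes. Summing squares, every $u$ that is $H_{K_j}$-harmonic in $\mathrm{B}(0,\rho)$, $\rho\leq1$, satisfies
\begin{equation}\label{eq:spheres}
\|u(r\,\cdot)\|_{\Lb^2(\mathbb{S}^2)}\lesssim\|u(r'\,\cdot)\|_{\Lb^2(\mathbb{S}^2)}\qquad(0<r\leq r'<\rho).
\end{equation}
Now let $u$ be $H_{K_j}$-harmonic in $\mathrm{B}(x,\rho)$, where $x\neq0$ and $\rho\leq1$. We claim that $|u(x)|^2\lesssim\rho^{-3}\int_{\mathrm{B}(x,\rho)}|u|^2$. If $|x|\geq\rho/8$, then $|\mathbf{b}|\lesssim1/\rho$ on $\mathrm{B}(x,\rho/16)$, and the claim is the interior estimate for the Laplacian with a bounded drift. If $|x|<\rho/8$, use that estimate on $\mathrm{B}(x,|x|/2)$, followed by~\eqref{eq:spheres} in $\mathrm{B}(0,\rho/2)$.

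So if $h$ is $H_{K_j}$-harmonic in $3Q$, then $\|h\|_{\Lb^\infty(2Q)}\lesssim\av{h}_{3Q}$. Lemma~\ref{lem:energy}~\ref{it:cacc} gives $\ell(P)\av{Th}_P\lesssim\av{h}_{3Q}$ for all dyadic $P\subseteq Q$. By Lemma~\ref{lem:wolff}, \HH{1,p} holds for every $p\in(2,\infty)$. Thus $p_+(H_{K_j})=\infty$ by Theorem~\ref{thm:main}~\ref{it:semigroup}, and $p_-(H_{K_j})=1$.

\textbf{Step 6}: $\tilde q_+(H_{K_j})\geq3$. Write $H\coloneqq H_{K_j}$. By Step~5 and~\eqref{eq:interval}, $H^{-1/2}$ is $\Lb^r\to\W^{1,r}$ bounded for $1<r\leq2$. Using this twice, with a Sobolev embedding in between, shows that $H^{-1}$ is $\Lb^r\to\W^{1,r^*}$ bounded for $1<r<6/5$. By duality, the solution $u\in V$ of $Hu=\phi\in\W^{-1,q}\cap\W^{-1,2}$ satisfies $\|u\|_{q^*}\lesssim\|\phi\|_{\W^{-1,q}}$ for $2<q<3$. Real interpolation improves $\Lb^{q^*}$ to the Lorentz space $\Lb^{q^*,q}$. Since $\mathbf{b}\in\Lb^{3,\infty}$, we get $\|\mathbf{b}u\|_q\lesssim\|\phi\|_{\W^{-1,q}}$. Finally, $\Div\mathbf{b}=0$, so $(1-\Delta)u=\phi-i\Div(\mathbf{b}u)$. Hence $\|u\|_{\W^{1,q}}\lesssim\|\phi\|_{\W^{-1,q}}$ for $2<q<3$.
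\end{proof}

\end{document}
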